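\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cas}{Cas}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{informaltheorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\title[Hunter's inequality in every degree]{Hunter's inequality in every degree:
sharp moment bounds for spherical harmonics and compact groups}
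\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E15, 33C55; Secondary 05E05, 22E46, 53C40.}

\begin{document}

\maketitle

\begin{abstract}
Hunter's conjecture, proved by Brazitikos and Pandis, says in its centred form
that the half-plus/half-minus quadratic form has the smallest even moments among
traceless Hermitian forms of a given norm. We prove the corresponding inequality
in every degree and dimension. After normalization, all even moments of a real
spherical harmonic of degree $d$ on $\Sph^{N-1}$ are at least those of the density
proportional to $(1-t^2)^{(m-1)/2}$, where $m=(N-2)/d$. Equality in one moment of
order at least four forces equality in all of them, and occurs exactly for the
harmonic isoparametric polynomials of Cartan and M\"unzner. In particular,
Cartan's cubics in dimensions $5$, $8$, $14$ and $26$ minimize every even moment.
The same inequality holds, with a dimension-free stability term, for every real
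Laplace eigenfunction on a compact connected Lie group, with $m$ read off from the
highest weight. It gives a sharp lower bound for the even part of the
Harish-Chandra--Itzykson--Zuber integral. For the fourth moment we also remove the
assumption of harmonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $h_k(a)$ for the sum of all monomials of degree $k$ in $a_1,\dots,a_n$, the
complete homogeneous symmetric polynomial. Hunter \cite{Hunter} showed that
$h_{2k}(a)\ge 1/(2^kk!)$ on the unit sphere of $\R^n$. He conjectured that for
even $n$ the true minimum is taken at
\[
\tilde a=\tfrac1{\sqrt n}(\underbrace{1,\dots,1}_{n/2},\underbrace{-1,\dots,-1}_{n/2}).
\]
With $(x)_k=x(x+1)\cdots(x+k-1)$, this is the inequality
\begin{equation}\label{eq:hunter}
h_{2k}(a)\ge\frac{(n/2)_k}{k!\,n^k},\qquad \sum_{i=1}^na_i^2=1 .
\end{equation}
Brazitikos and Pandis \cite{BP} recently proved the conjecture. They single out
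the centred case $\sum a_i=0$, which is the one related to central sections of
the simplex. Brazitikos, Tang and Tkocz \cite{BTT} then extended Hunter's
dimension-free bound to all real exponents $p\ge2$, as part of a study of sharp
constants in \emph{forward} H\"older inequalities $\|X\|_p\ge c\,\|X\|_2$.

These proofs rest on a divided-difference identity that is special to sums of
exponential or gamma variables. We show here that the centred inequality is a
general property of eigenfunctions on spheres and compact groups, and we identify
the geometric property of $\tilde a$ that makes it extremal.

\subsection{Analytic and geometric perspectives}

Let $z$ be uniform on the unit sphere of $\C^n=\R^{2n}$ and let
$F_a(z)=\sum a_i|z_i|^2$. The vector $(|z_1|^2,\dots,|z_n|^2)$ is uniform on the
simplex, so
\begin{equation}\label{eq:simplex}
\E F_a^k=\frac{k!}{(n)_k}\,h_k(a).
\end{equation}
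The form $F_a$ is harmonic precisely when $\sum a_i=0$. The centred case of
\eqref{eq:hunter} therefore finds the flattest members of a space of spherical
harmonics of degree two. It suggests the following question: \emph{how small can
$\|F\|_{2k}/\|F\|_2$ be for a real spherical harmonic of arbitrary degree, and
which harmonics are extremal?}

Upper bounds for such ratios have been studied extensively; see \cite{Duo} for
spherical harmonics and \cite{LS} for matrix coefficients of $SU(2)$. On the lower
side we know of three closely related results, besides those above.

The first concerns the uniform norm. Kellogg's inequality \cite{Kellogg} bounds the
gradient of a form by its supremum, and integrating it gives a lower bound for
$\|F\|_\infty/\|F\|_2$. Tkachev \cite[Theorem 4.1]{Tkachev} has recently shown that
among harmonic cubics this bound is attained, in dimension at least three,
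exactly by Cartan's cubics.

The second is the theorem of Azmoodeh, Malicet, Mijoule and Poly \cite{AMMP} that
an element $X$ of a Wiener chaos satisfies $\E X^{2k}\ge(2k-1)!!\,(\E X^2)^k$. It
can be transferred to the sphere by polar coordinates. For $F_a$ this returns
Hunter's original constant rather than \eqref{eq:hunter}, and for high degrees it
is weaker than H\"older's inequality.

The third is the spectral approach to fourth moment theorems of Ledoux
\cite{Ledoux}, developed in \cite{ACP,BCLT}. It covers beta distributions, for
moments of order up to four.

\subsection{Main contributions}

For $m\ge0$ put
\begin{equation}\label{eq:ck}
c_k(m)=(2k-1)!!\prod_{j=0}^{k-1}\frac{m+2}{m+2+2j}.
\end{equation}
This is the ratio $\E T^{2k}/(\E T^2)^k$ for the symmetric beta variable $T$ with
density proportional to $(1-t^2)^{(m-1)/2}$ on $(-1,1)$. Our results fall into
four groups.

\medskip
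\noindent\textbf{1. Spherical harmonics.}
We obtain a bound for all degrees, dimensions and even moments, together with all
cases of equality.

\begin{informaltheorem}[Informal version of Theorem~\ref{thm:sphere}]
Let $F\ne0$ be a real spherical harmonic of degree $d\ge1$ on $\Sph^{N-1}$ and let
$k\ge2$. Then
\[
\frac{\E F^{2k}}{(\E F^2)^k}\ \ge\ c_k\Big(\frac{N-2}{d}\Big).
\]
Equality holds if and only if the Euclidean gradient of $F$ has constant length on
the sphere. For $N\ge3$ this means that the level sets of $F$ are isoparametric
hypersurfaces with $d$ principal curvatures of equal multiplicity.
\end{informaltheorem}

For $d=2$ and $N=2n$ this is the centred case of \eqref{eq:hunter}. The vector
$\tilde a$ is extremal because the level sets of $F_{\tilde a}$ are the products
$\Sph^{n-1}(r)\times\Sph^{n-1}(\sqrt{1-r^2})$. For $d\ge3$ and $N\ge3$ the bound is
attained in exactly eight cases:
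\begin{equation}\label{eq:list}
(d,N)\in\{(3,5),(3,8),(3,14),(3,26),(4,6),(4,10),(6,8),(6,14)\}.
\end{equation}
In each of them a single polynomial minimizes all the even moments at once.

\medskip
\noindent\textbf{2. Compact groups.}
The degree and the dimension enter only through one number, which makes sense for
any representation.

\begin{informaltheorem}[Informal version of Theorem~\ref{thm:group}]
Let $f\neq0$ be the real part of a matrix coefficient of a nontrivial irreducible
representation of a compact connected Lie group. Let $\Lambda$ be the highest
weight and $\varrho$ the half-sum of the positive roots. Then
\[
\frac{\E f^{2k}}{(\E f^2)^k}\ \ge\
c_k\Big(\frac{2\langle\Lambda,\varrho\rangle}{\langle\Lambda,\Lambda\rangle}\Big).
\]
\end{informaltheorem}

For the adjoint representation of $SU(n)$, this says that Hunter's constant bounds
the normalized moments of $\tr(AUBU^*)$ for \emph{all} traceless Hermitian $A$ and
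$B$. Hunter's setting is the case in which $B$ is a projection of rank one, shifted
to have trace zero. We determine all extremal pairs in Corollary~\ref{cor:hciz}.

\medskip
\noindent\textbf{3. Stability.}
The deficit in each inequality is an explicit sum of nonnegative terms
(Proposition~\ref{prop:identity}). On the sphere it controls the relative variance
of $|\nabla F|^2$, with a constant independent of $N$ and $d$. A refinement
involving the third moment characterizes all isoparametric polynomials, including
those with unequal multiplicities (Corollary~\ref{cor:iso}).

\medskip
\noindent\textbf{4. Forms that are not harmonic.}
The normalization in \eqref{eq:hunter} fixes the mean square of the gradient of
$F_a$. With this normalization we prove the fourth moment inequality for every
polynomial of degree at most $d$ (Theorem~\ref{thm:forms}).

\medskip
The starting point of the proof is the spectral positivity used in
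\cite{Ledoux,ACP}. The idea of testing it on orthogonal polynomials of all degrees
and adding up the results is from \cite{AMMP}. That paper needs the top eigenvalue
of $f^j$ to grow linearly in $j$, whereas on a compact group it grows
quadratically. We deal with this by multiplying $f$ by an independent $\chi$
variable whose number of degrees of freedom is fractional in general, and by an
identity that intertwines the Gegenbauer operator with the generator of a Student
distribution.

Three things are not proved here. We treat only even exponents. For $k\ge3$ we need
harmonicity, so we recover \eqref{eq:hunter} only in the centred case. Finally,
for the pairs $(d,N)$ where the bound is not attained we do not find the exact
minimum.

\subsection*{Organization of the paper}

Section~2 sets up the class of eigenfunctions that we use and recalls facts on
isoparametric polynomials and highest weights. The general inequality is proved in
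Section~3. It is applied to spheres in Section~4 and to compact groups in
Section~5. Section~6 treats the fourth moment of arbitrary polynomials.

\section{Preliminaries and Background}

Throughout, $m\ge0$ is a real number and
\[
\mu_j=j(j+m),\qquad j=0,1,2,\dots
\]
This sequence is strictly increasing.

\subsection{Gegenbauer polynomials and the beta law}

The operator
\[
\mathcal L=(1-x^2)\frac{d^2}{dx^2}-(m+1)x\frac{d}{dx}
\]
sends $x^j$ to $j(j-1)x^{j-2}-\mu_jx^j$. Hence for each $j$ there is a unique monic
polynomial $C_j$ of degree $j$ with $\mathcal LC_j=-\mu_jC_j$. For example,
$C_2(x)=x^2-\frac1{m+2}$.

Let $T$ have density proportional to $(1-t^2)^{(m-1)/2}$ on $(-1,1)$, and let $r$
have density proportional to $r^{m+1}e^{-r^2/2}$ on $(0,\infty)$. Then
\begin{equation}\label{eq:moments}
\E r^{2k}=\prod_{j=0}^{k-1}(m+2+2j),\qquad
\E T^{2k}=\frac{(2k-1)!!}{\E r^{2k}}=\frac{(1/2)_k}{(m/2+1)_k}.
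\end{equation}
In particular $\E T^2=1/(m+2)$ and $c_k(m)=(m+2)^k\,\E T^{2k}$.

\subsection{Admissible eigenfunctions}

Let $M$ be a compact connected Riemannian manifold without boundary, with Laplacian
$\Delta$. We write $\E$ for the mean with respect to volume. Let $\mathcal V_j$ be
the space of real functions spanned by the eigenfunctions of $-\Delta$ with
eigenvalue at most $\mu_j$.

\begin{defn}
A nonzero real function $f$ on $M$ is \emph{$m$-admissible} if
\[
-\Delta f=(m+1)f\qquad\text{and}\qquad f^j\in\mathcal V_j\quad\text{for all }j\ge1 .
\]
It is \emph{normalized} if $\E f^2=1/(m+2)$. The \emph{defect} of a normalized $f$ is
\[
\delta=f^2+|\nabla f|^2-1 .
\]
\end{defn}

Since $\E|\nabla f|^2=(m+1)\E f^2$, we have $\E\delta=0$. The chain rule gives, for
every polynomial $Q$,
\begin{equation}\label{eq:chain}
\Delta\big(Q(f)\big)=(\mathcal LQ)(f)+Q''(f)\,\delta .
\end{equation}
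The next lemma is the Gegenbauer counterpart of \cite[Theorem 3.1]{AMMP}.

\begin{lemma}\label{lem:spectral}
If $f$ is $m$-admissible and normalized, then $\E\big[C_j(f)\,C_j''(f)\,\delta\big]\ge0$
for all $j\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $(\Delta+\mu_j)C_j(f)=C_j''(f)\delta$. The function $C_j(f)$
belongs to $\mathcal V_j$, and $\Delta+\mu_j$ is positive semidefinite on
$\mathcal V_j$.
\end{proof}

\subsection{Isoparametric polynomials}

A hypersurface of $\Sph^{N-1}$ is \emph{isoparametric} if its principal curvatures
are constant. By a theorem of M\"unzner \cite{Munzner}, a compact connected one
with $d$ distinct principal curvatures is a level set of a form $F$ of degree $d$
that solves the \emph{Cartan--M\"unzner equations}
\begin{equation}\label{eq:CM}
|\nabla F|^2=d^2|x|^{2d-2},\qquad \Delta F=c\,|x|^{d-2}\qquad\text{on }\R^N,
\end{equation}
for some constant $c$. Conversely, the regular level sets in $\Sph^{N-1}$ of a
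solution of \eqref{eq:CM} are isoparametric. We use the following classification
only to list the cases of equality; see \cite[Chapter 3]{CR} for an account.

\begin{theorem}[Cartan \cite{Cartan}, M\"unzner \cite{Munzner}, Abresch \cite{Abresch}]
\label{thm:CMA}
Let $N\ge3$ and $d\ge1$. A form of degree $d$ solving \eqref{eq:CM} with $c=0$
exists if and only if $d=1$, or $d=2$ and $N$ is even, or $(d,N)$ is in the list
\eqref{eq:list}. Its regular level sets in $\Sph^{N-1}$ have $d$ distinct principal
curvatures, each of multiplicity $(N-2)/d$.
\end{theorem}

\subsection{Highest weights}\label{sec:weights}

Let $G$ be a compact connected Lie group with a bi-invariant metric. Fix a maximal
torus and a system of positive roots, with half-sum $\varrho$. Let $V_\Lambda$ be
the irreducible representation with highest weight $\Lambda$. We need two standard
facts (see \cite{Knapp}).

First, the matrix coefficients of $V_\Lambda$ are eigenfunctions of $-\Delta$ with
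eigenvalue
\[
\Cas(\Lambda)=\langle\Lambda,\Lambda+2\varrho\rangle ,
\]
and by the Peter--Weyl theorem every eigenfunction is a finite sum of such
coefficients. Second, if $V_\sigma$ occurs in
$V_{\Lambda_1}\otimes\dots\otimes V_{\Lambda_j}$ and $\tau=\Lambda_1+\dots+\Lambda_j$,
then $\tau-\sigma$ is a nonnegative combination of positive roots. As
$\tau+\sigma+2\varrho$ is dominant, it follows that
\begin{equation}\label{eq:cas}
\Cas(\tau)-\Cas(\sigma)=\langle\tau-\sigma,\tau+\sigma+2\varrho\rangle\ge0 .
\end{equation}

\section{A Proof of the Moment Inequality}

In this section $f$ is $m$-admissible and normalized, with defect $\delta$. We put
\[
R_k=\frac{\E f^{2k}}{\E T^{2k}},\qquad\text{so that }R_0=R_1=1 .
\]
We first state the result for the fourth moment. It is a variant of the estimates
for beta targets in \cite{ACP,BCLT}, and we include the short proof.

\begin{proposition}\label{prop:four}
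We have
\[
R_2\ge1+\E\delta^2\qquad\text{and}\qquad
R_2\ge1+\frac{m+3}{2(m+2)}\cdot\frac{(\E f^3)^2}{(\E f^2)^3}.
\]
Equality holds in the second inequality if and only if $\delta$ is a constant
multiple of $f$.
\end{proposition}

The main theorem covers all even moments.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$,
\[
\E f^{2k}\ \ge\ \E T^{2k}\Big(1+\frac{k(k-1)}{4k-6}\,\E\delta^2\Big).
\]
If $\E f^{2k}=\E T^{2k}$ for one $k\ge2$, then $\delta\equiv0$. If $\delta\equiv0$,
then $\E f^{2k}=\E T^{2k}$ for all $k$.
\end{theorem}

For the proof, let $r$ be as in \eqref{eq:moments} and let $y$ be a standard Gaussian
variable, with $r$, $y$ and the random point of $M$ independent. Put $Y=rf$ and
\[
J_j=\E\big[(Y^2+y^2)^{j-2}\,(Y^2-y^2)\,\delta\big],\qquad j\ge2 .
\]
We show that these numbers are nonnegative, and then that $R_k-1$ is a positive
combination of them.

\begin{proposition}\label{prop:positive}
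For every $j\ge2$, the polynomial
\[
K_j(x)=\E\big[(r^2x^2+y^2)^{j-2}(r^2x^2-y^2)\big]
\]
is a linear combination of $C_2C_2'',\dots,C_jC_j''$ with nonnegative coefficients.
Consequently $J_j\ge0$.
\end{proposition}

\begin{proof}
Let $w(t)=(1+t^2)^{-j-(m+1)/2}$. Substitute $y=rt$ and integrate in $r$. Since
$\int_0^\infty r^{2j+m}e^{-r^2(1+t^2)/2}\,dr$ is a positive multiple of $w(t)$, the
polynomial $K_j$ is a positive multiple of
\begin{equation}\label{eq:student}
\int_\R(x^2+t^2)^{j-2}(x^2-t^2)\,w(t)\,dt=\int_\R(x+it)^j(x-it)^{j-2}\,w(t)\,dt .
\end{equation}
The two integrals agree because the imaginary part of the second integrand is odd
in $t$.

Consider the operator
\[
\mathcal M=(1+t^2)\frac{d^2}{dt^2}-(2j+m-1)\,t\frac d{dt}
=\frac1w\,\frac d{dt}\Big((1+t^2)\,w\,\frac d{dt}\Big).
\]
Let $u=x+it$, and let $\mathcal L$ act in $x$ and $\mathcal M$ in $t$. Using
$x^2+t^2=u\,(x-it)$ we find
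\begin{align*}
(\mathcal L+\mathcal M)u^j
&=-j(j-1)(x^2+t^2)u^{j-2}-j\big((m+1)x+(2j+m-1)it\big)u^{j-1}\\
&=-j\big((j-1)(x-it)+(m+1)x+(2j+m-1)it\big)u^{j-1}\\
&=-\mu_j\,u^j .
\end{align*}
Now expand
\begin{equation}\label{eq:expand}
(x+it)^j=\sum_{l=0}^jp_l(t)\,C_l(x),
\end{equation}
where $p_l$ is a complex polynomial of degree at most $j-l$. Comparing the
coefficients of $C_l$ in the previous identity gives
$\mathcal Mp_l=(\mu_l-\mu_j)p_l$.

Take $l\ne l'$ with $l'\ge2$. Then
\[
(\mu_l-\mu_{l'})\,p_l\,\overline{p_{l'}}\,w
=\frac d{dt}\Big((1+t^2)\,w\,\big(p_l'\,\overline{p_{l'}}-p_l\,\overline{p_{l'}'}\big)\Big).
\]
As $|t|\to\infty$, the left side is $O(|t|^{-m-3})$ and the function being
differentiated is $O(|t|^{-m-2})$. Therefore $\int p_l\,\overline{p_{l'}}\,w\,dt=0$.

Conjugate \eqref{eq:expand} and differentiate twice in $x$ to get
\[
j(j-1)(x-it)^{j-2}=\sum_{l=2}^j\overline{p_l(t)}\,C_l''(x).
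\]
Multiply this by \eqref{eq:expand} and integrate against $w$. By the orthogonality
just proved, \eqref{eq:student} equals
\[
\frac1{j(j-1)}\sum_{l=2}^j\Big(\int_\R|p_l|^2w\,dt\Big)\,C_l(x)\,C_l''(x).
\]
This proves the first assertion. Since $J_j=\E[K_j(f)\delta]$, the second follows
from Lemma~\ref{lem:spectral}.
\end{proof}

Let $\gamma_i=(2i-1)!!/(2^i\,i!)$, with $(-1)!!=1$. Thus
$\sum_{i\ge0}\gamma_is^i=(1-s)^{-1/2}$ and $\gamma_i=(1-\frac1{2i})\gamma_{i-1}$.

\begin{proposition}\label{prop:identity}
For every $k\ge2$,
\begin{equation}\label{eq:identity}
R_k=1+\frac{k}{\gamma_{k-1}}\sum_{j=2}^k\frac{\gamma_{k-j}}{2^{j-1}\,j!}\,J_j .
\end{equation}
\end{proposition}

\begin{proof}
Take the mean of \eqref{eq:chain} with $Q(x)=x^{2i+2}$, where $i\ge0$. This gives
\[
(m+2+2i)\,\E f^{2i+2}=(2i+1)\,\E\big[f^{2i}(1+\delta)\big].
\]
Multiply by $\E r^{2i}$. By \eqref{eq:moments} we have
$(m+2+2i)\E r^{2i}=\E r^{2i+2}$ and $\E Y^{2i}=(2i-1)!!\,R_i$. Hence
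\begin{equation}\label{eq:step}
\E\big[Y^{2i}\delta\big]=(2i-1)!!\,(R_{i+1}-R_i).
\end{equation}
We use three power series, which converge for small $|s|$ because $f$ is bounded:
\begin{align*}
D(s)&=\E\big[e^{sY^2/2}\delta\big]=\sum_{i\ge0}\gamma_i(R_{i+1}-R_i)s^i,\\
S(s)&=\E\big[e^{s(Y^2+y^2)/2}(Y^2-y^2)\delta\big]
=\sum_{j\ge2}\frac{J_j\,s^{j-2}}{2^{j-2}(j-2)!},\\
W(s)&=\sum_{k\ge1}\frac{\gamma_{k-1}}{k}(R_k-1)s^k .
\end{align*}
Since $\E e^{sy^2/2}=(1-s)^{-1/2}$ and $\E y^2e^{sy^2/2}=(1-s)^{-3/2}$,
\begin{equation}\label{eq:SD}
S=2(1-s)^{-1/2}D'-(1-s)^{-3/2}D=\frac{2}{1-s}\big((1-s)^{1/2}D\big)' .
\end{equation}
Next, $W'=\sum_{i\ge0}\gamma_i(R_{i+1}-1)s^i$. The recursion for $\gamma_i$ and
$R_0=1$ give
\[
\sum_{i\ge0}\gamma_i(R_i-1)s^i=sW'-\tfrac12W .
\]
Subtracting, we obtain $D=(1-s)W'+\frac12W$. In terms of $Z=(1-s)^{1/2}W$ this reads
\[
(1-s)^{1/2}D=(1-s)Z'+Z .
\]
The derivative of the right side is $(1-s)Z''$, so \eqref{eq:SD} becomes $S=2Z''$.
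Also $Z(0)=0$ and $Z'(0)=R_1-1=0$. Therefore
\[
W(s)=(1-s)^{-1/2}\sum_{j\ge2}\frac{J_j\,s^j}{2^{j-1}\,j!},
\]
and \eqref{eq:identity} follows by comparing the coefficients of $s^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $q=C_2(f)=f^2-\frac1{m+2}$, so that $(\Delta+\mu_2)q=2\delta$. The form
$\mathcal E(u,v)=\E[u\,(\Delta+\mu_2)v]$ is positive semidefinite on
$\mathcal V_2$. By \eqref{eq:step} and $\E\delta=0$,
\[
R_2-1=J_2=(m+2)\,\E[q\delta]=\frac{m+2}2\,\mathcal E(q,q).
\]
On $\mathcal V_2$ the eigenvalues of $\Delta+\mu_2$ lie in $[0,\mu_2]$, and
$\mu_2=2(m+2)$. Hence
\[
\mathcal E(q,q)\ge\frac1{\mu_2}\,\E\big((\Delta+\mu_2)q\big)^2=\frac{2\,\E\delta^2}{m+2},
\]
which is the first inequality.

For the second, $(\Delta+\mu_2)f=(m+3)f$ and $\E f=0$ give
$\mathcal E(q,f)=(m+3)\E f^3$ and $\mathcal E(f,f)=(m+3)\E f^2$. By the
Cauchy--Schwarz inequality,
\[
\mathcal E(q,q)\ge(m+3)\frac{(\E f^3)^2}{\E f^2}
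=\frac{m+3}{(m+2)^2}\cdot\frac{(\E f^3)^2}{(\E f^2)^3}.
\]
Equality holds if and only if $(\Delta+\mu_2)(q-\beta f)=0$ for some $\beta\in\R$,
that is, $2\delta=\beta(m+3)f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:positive}, all terms of the sum in \eqref{eq:identity} are
nonnegative. Keeping only the term $j=2$ and using $J_2=R_2-1\ge\E\delta^2$, we get
\[
R_k-1\ge\frac{k\,\gamma_{k-2}}{4\,\gamma_{k-1}}\,J_2\ge\frac{k(k-1)}{4k-6}\,\E\delta^2 .
\]
Thus $R_k=1$ forces $\delta\equiv0$. If $\delta\equiv0$, then all $J_j$ vanish and
all $R_k$ equal $1$.
\end{proof}

\section{The Spherical Case}

Here $\E$ is the mean over $\Sph^{N-1}$, and $\nabla F$ is the gradient in $\R^N$.

\begin{theorem}\label{thm:sphere}
Let $N\ge2$, $d\ge1$ and $m=(N-2)/d$. Let $F\ne0$ be a real harmonic form of degree
$d$ on $\R^N$. For every integer $k\ge2$,
\[
\frac{\E F^{2k}}{(\E F^2)^k}\ \ge\ c_k(m)
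\left(1+\frac{k(k-1)}{4k-6}\cdot\frac{\Var|\nabla F|^2}{(\E|\nabla F|^2)^2}\right).
\]
The ratio on the left equals $c_k(m)$ if and only if a multiple of $F$ solves
\eqref{eq:CM} with $c=0$. Such an $F$ exists exactly when $N=2$, or $d=1$, or $d=2$
and $N$ is even, or $(d,N)$ is in the list \eqref{eq:list}.
\end{theorem}

\begin{proof}
Let $M$ be $\Sph^{N-1}$ with its metric multiplied by $d^2$, and let $f$ be the
restriction of $F$. A spherical harmonic of degree $\ell$ has eigenvalue
$\frac\ell d(\frac\ell d+m)$ on $M$. In particular $f$ has eigenvalue $m+1$. The
function $f^j$ is a sum of spherical harmonics of degree at most $jd$, so it lies in
$\mathcal V_j$. Hence $f$ is $m$-admissible.

Scale $F$ so that $f$ is normalized. By Euler's identity the radial derivative of
$F$ on the sphere is $dF$, so
\begin{equation}\label{eq:defect-sphere}
\delta=d^{-2}|\nabla F|^2-1 .
\end{equation}
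As $\E\delta=0$, the inequality is that of Theorem~\ref{thm:main}. By homogeneity,
$\delta\equiv0$ is the first equation of \eqref{eq:CM}. For $N\ge3$ the list of
cases is Theorem~\ref{thm:CMA}. For $N=2$ we have $F=\operatorname{Re}(\alpha z^d)$
with $\alpha\in\C$, and $|\nabla F|$ is constant on the circle.
\end{proof}

Summing over $k$ shows that, where they exist, the harmonic Cartan--M\"unzner
polynomials minimize $\E\,\Phi(F^2)$ among harmonics of the same degree and $L^2$
norm, for every entire function $\Phi$ with nonnegative Taylor coefficients.

In degree two we obtain the centred inequality of \cite{BP}, with a stability term.

\begin{corollary}\label{cor:hunter}
Let $n\ge2$ and $k\ge2$. If $\sum a_i=0$ and $\sum a_i^2=1$, then
\[
h_{2k}(a)\ge\frac{(n/2)_k}{k!\,n^k}
\left(1+\frac{k(k-1)}{4k-6}\cdot\frac n{n+1}\sum_{i=1}^n\Big(a_i^2-\frac1n\Big)^2\right).
\]
\end{corollary}

\begin{proof}
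Take $N=2n$ and $d=2$, so that $m=n-1$. By \eqref{eq:simplex}, the function
$f=\sqrt n\,F_a$ is normalized. Since $(n)_{2k}=4^k(\frac n2)_k(\frac{n+1}2)_k$ and
$(2k)!=4^k(\frac12)_k\,k!$, equations \eqref{eq:simplex} and \eqref{eq:moments} give
\[
R_k=\frac{k!\,n^k}{(n/2)_k}\,h_{2k}(a).
\]
By \eqref{eq:defect-sphere}, $\delta=F_b$ with $b_i=na_i^2-1$. As $\sum b_i=0$, we
have $\E\delta^2=\sum b_i^2/(n(n+1))$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Isoparametric polynomials with unequal multiplicities are extremal once the third
moment is taken into account.

\begin{corollary}\label{cor:iso}
With the hypotheses of Theorem~\ref{thm:sphere},
\[
\frac{\E F^4}{(\E F^2)^2}\ \ge\ \frac{3(m+2)}{m+4}
+\frac{3(m+3)}{2(m+4)}\cdot\frac{(\E F^3)^2}{(\E F^2)^3}.
\]
Equality holds if and only if, for some $\alpha\ne0$ and $\beta\in\R$, the function
$\alpha F+\beta$ agrees on the sphere with a form of degree $d$ solving \eqref{eq:CM}.
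\end{corollary}

\begin{proof}
The inequality is the second one in Proposition~\ref{prop:four}. Let $f$ be
normalized and suppose that equality holds, say $\delta=2bf$. Then
$g=(f-b)/\sqrt{1+b^2}$ satisfies $g^2+|\nabla g|^2=1$ on $M$. If $d$ is odd, then
$f$ is odd and $\delta$ is even, so $b=0$. In either case
$(F-b|x|^d)/\sqrt{1+b^2}$ is a form of degree $d$, and it solves \eqref{eq:CM}.

Conversely, suppose that $g=\alpha f+\beta$ satisfies $g^2+|\nabla g|^2=1$ on $M$.
Then $\delta$ is an affine function of $f$. Both have mean zero, so $\delta$ is a
multiple of $f$.
\end{proof}

\begin{remark}
For every fixed $d$ and $k$, the constant in Theorem~\ref{thm:sphere} is
asymptotically optimal as $N\to\infty$. Indeed, $c_k(m)\to(2k-1)!!$. Let $F$ be a sum
of $\lfloor N/d\rfloor$ products of $d$ coordinates, with no coordinate used twice,
and let $X$ be a standard Gaussian vector in $\R^N$. Then $F(X)$ is a sum of
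i.i.d.\ centred variables with finite moments, so its normalized $2k$-th moment
tends to $(2k-1)!!$. Passing to the sphere divides this moment by
$\E|X|^{2kd}/(\E|X|^{2d})^k$, which tends to $1$.
\end{remark}

\begin{remark}
Letting $k\to\infty$ in Theorem~\ref{thm:sphere} gives
$\|F\|_\infty^2\ge(m+2)\,\E F^2$. This is the bound that follows from Kellogg's
inequality. For $d=3$ it is the inequality of \cite[Theorem 4.1]{Tkachev}.
\end{remark}

\section{The Case of Compact Groups}

We keep the notation of Section~\ref{sec:weights}, and $\E$ is now the Haar integral.

\begin{theorem}\label{thm:group}
Let $f\ne0$ be a real function on $G$ with $-\Delta f=\kappa f$, where $\kappa>0$.
Let $L$ be the largest length of a highest weight that occurs in the Peter--Weyl
expansion of $f$, and put
\[
m=\frac{\kappa}{L^2}-1,\qquad H=|\nabla f|^2+L^2f^2 .
\]
Then $m\ge0$, and for every integer $k\ge2$,
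\[
\frac{\E f^{2k}}{(\E f^2)^k}\ \ge\ c_k(m)
\left(1+\frac{k(k-1)}{4k-6}\cdot\frac{\Var H}{(\E H)^2}\right).
\]
The ratio on the left equals $c_k(m)$ if and only if $H$ is constant.
\end{theorem}

\begin{proof}
Each highest weight $\Lambda$ that occurs in $f$ satisfies
$|\Lambda|^2\le\Cas(\Lambda)=\kappa$. Hence $m\ge0$. The function $f^j$ is a sum of
matrix coefficients of tensor products $V_{\Lambda_1}\otimes\dots\otimes V_{\Lambda_j}$
with $\Cas(\Lambda_i)=\kappa$ and $|\Lambda_i|\le L$. By \eqref{eq:cas}, the
eigenvalues that occur in $f^j$ are at most
\[
\Cas(\Lambda_1+\dots+\Lambda_j)=j\kappa+\sum_{i\ne l}\langle\Lambda_i,\Lambda_l\rangle
\le j\kappa+j(j-1)L^2=L^2\mu_j .
\]
So $f$ is $m$-admissible for the metric multiplied by $L^2$. Once $f$ is normalized,
its defect for that metric is $L^{-2}H-1$. Theorem~\ref{thm:main} now applies.
\end{proof}

The real part of a matrix coefficient of $V_\Lambda$ involves only $V_\Lambda$ and
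its dual. Their highest weights have the same length and the same Casimir
eigenvalue, so in that case $m=2\langle\Lambda,\varrho\rangle/|\Lambda|^2$. For the
adjoint representation of a simple group, $m+1$ is the dual Coxeter number. For
the unitary group we can list the extremizers.

\begin{corollary}\label{cor:hciz}
Let $A$ and $B$ be nonzero traceless Hermitian $n\times n$ matrices, and let $U$ be
a Haar unitary. Put $\sigma^2=\tr A^2\,\tr B^2/(n-1)$. For every integer $k\ge2$,
\begin{equation}\label{eq:orbit}
\E\big(\tr AUBU^*\big)^{2k}\ \ge\ \frac{(1/2)_k}{((n+1)/2)_k}\,\sigma^{2k}.
\end{equation}
Consequently,
\[
\E\cosh\big(\tr AUBU^*\big)\ \ge\ \sum_{k\ge0}\frac{(\sigma^2/4)^k}{k!\,((n+1)/2)_k}.
\]
In each inequality, equality holds if and only if $n$ is even, one of the two
matrices has $n-1$ equal eigenvalues, and the spectrum of the other is proportional
to $\tilde a$.
\end{corollary}

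\begin{proof}
We may take $U\in SU(n)$. The function $f(U)=\tr AUBU^*$ is a real matrix
coefficient of the adjoint representation. Here $\Lambda=e_1-e_n$, so
$|\Lambda|^2=2$, $\Cas(\Lambda)=2n$ and $m=n-1$. By Schur orthogonality,
$\E f^2=\tr A^2\tr B^2/(n^2-1)=\sigma^2/(m+2)$. Thus \eqref{eq:orbit} follows from
Theorem~\ref{thm:group} and \eqref{eq:moments}. It is an identity for $k=0$ and
$k=1$, and summing the series gives the second inequality.

Suppose that equality holds. Then $H$ is constant, so the critical values of $f$ lie
in a set $\{c,-c\}$ with $c>0$. A point $U$ is critical when $A$ commutes with
$UBU^*$. Let $(a_i)$ and $(b_i)$ be the two spectra, neither of which is constant.
It follows that $\sum_ia_ib_{\pi(i)}\in\{c,-c\}$ for every permutation $\pi$.

If three of the $a_i$ were distinct, we could pair them with three of the $b_i$ that
are not all equal, and permuting these would give at least three different sums.
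So $(a_i)$ takes exactly two values, and by symmetry so does $(b_i)$. Let the
multiplicities be $(p,n-p)$ and $(p',n-p')$. The sum is then a nonconstant affine
function of the size of the intersection of a $p$-set with a $p'$-set. It therefore
takes $1+\min(p,n-p,p',n-p')$ values, and one of the four multiplicities equals $1$.

Say that $B$ has $n-1$ equal eigenvalues. As $\tr A=0$, the sums are a fixed nonzero
multiple of the numbers $a_i$. So the two eigenvalues of $A$ are opposite, and
$\tr A=0$ makes their multiplicities equal.

Conversely, for such a pair $f$ has the law of a multiple of $F_{\tilde a}$. Equality
then follows from Theorem~\ref{thm:sphere} with $d=2$ and $N=2n$.
\end{proof}

\section{The Fourth Moment without Harmonicity}

For a polynomial $P$ of degree at most $d$ on $\R^N$, define
\[
\mathcal A(P)=\E\Big(P^2+\frac{|\nabla_{\Sph}P|^2}{d^2}\Big),
\]
where $\nabla_\Sph$ is the tangential gradient on $\Sph^{N-1}$. For a form of degree
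$d$ this equals $d^{-2}\,\E|\nabla P|^2$. In particular
$\mathcal A(F_a)=\frac1n\sum a_i^2$, so fixing $\mathcal A$ is Hunter's normalization.

\begin{theorem}\label{thm:forms}
Let $N\ge2$, $d\ge1$ and $m=(N-2)/d$. Every real polynomial $P$ of degree at most $d$
satisfies
\[
\E P^4\ \ge\ \frac{3}{(m+2)(m+4)}\,\mathcal A(P)^2 .
\]
Equality holds if and only if $P$ agrees on the sphere with a multiple of a harmonic
form of degree $d$ solving \eqref{eq:CM}, or vanishes there.
\end{theorem}

\begin{proof}
We work on the manifold $M$ from the proof of Theorem~\ref{thm:sphere}. Write
$P=\sum_{\ell=0}^dP_\ell$, where $P_\ell$ is a spherical harmonic of degree $\ell$.
Let $\lambda_\ell$ be its eigenvalue on $M$ and put $x_\ell=\mu_1-\lambda_\ell$. Then
$x_d=0$ and $x_\ell>0$ for $\ell<d$. We damp the lower harmonics by a backward heat
flow:
\[
P^{(t)}=\sum_{\ell=0}^de^{-tx_\ell}P_\ell,\qquad
\partial_tP^{(t)}=-(\Delta+\mu_1)P^{(t)} .
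\]
Let $u(t)=\E(P^{(t)})^4$ and $v(t)=\E(P^{(t)})^2$. Integration by parts gives
\[
u'=3\,\E\big|\nabla(P^{(t)})^2\big|^2-4\mu_1u .
\]
The function $(P^{(t)})^2-v$ lies in $\mathcal V_2$, so the mean on the right is at
most $\mu_2(u-v^2)$. With $\theta=3\mu_2-4\mu_1=2(m+4)$ we obtain
\[
(e^{-\theta t}u)'\le-3\mu_2\,e^{-\theta t}v^2 .
\]
Since $u$ is bounded on $[0,\infty)$, integration and Jensen's inequality give
\[
\E P^4\ge3\mu_2\int_0^\infty e^{-\theta t}v^2\,dt
\ge\frac{3(m+2)}{m+4}\Big(\theta\int_0^\infty e^{-\theta t}v\,dt\Big)^2 .
\]
Finally,
\[
\theta\int_0^\infty e^{-\theta t}v\,dt=\sum_{\ell}\frac{m+4}{m+4+x_\ell}\,\E P_\ell^2
\ge\sum_\ell\Big(1-\frac{x_\ell}{m+2}\Big)\E P_\ell^2
=\sum_\ell\frac{1+\lambda_\ell}{m+2}\,\E P_\ell^2=\frac{\mathcal A(P)}{m+2}.
\]
This proves the inequality. The last estimate is strict unless $P=P_d$ on the
sphere. In that case $\mathcal A(P)=(m+2)\E P^2$, and the cases of equality are those
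of Theorem~\ref{thm:sphere}.
\end{proof}

For $P=F_a$, Theorem~\ref{thm:forms} gives $h_4(a)\ge\frac18+\frac1{4n}$ on the whole
unit sphere. This is \eqref{eq:hunter} for $k=2$, with no centring. We expect
neither harmonicity nor the parity of the exponent to be needed in general, but we
have not been able to prove this.

\begin{conjecture}
With the hypotheses of Theorem~\ref{thm:forms}, for every real $p\ge2$,
\[
\E|P|^p\ \ge\ \E|T|^p\,\mathcal A(P)^{p/2}.
\]
\end{conjecture}

Theorem~\ref{thm:sphere} proves this for spherical harmonics of degree $d$ and all
even $p$. Theorem~\ref{thm:forms} proves it for all polynomials when $p=4$.

\end{document}
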